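\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{condition}[theorem]{Condition}

\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\vol}{vol}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PF}{\mathcal{P}_{F_4}}
\newcommand{\PG}{\mathcal{P}_{A_1 \times G_2}}
\newcommand{\tX}{\widetilde X}

\setenumerate{label=(\arabic*),font=\normalfont}

\title[Pasquier's two-orbits varieties are K\"ahler-Einstein]{A short proof that Pasquier's exceptional\\two-orbits varieties are K\"ahler-Einstein}
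\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reprove the theorem of Kanemitsu and Delcroix that the two exceptional two-orbits varieties of Pasquier are K\"ahler-Einstein.
The proof rests on the degree of the normal bundle of the closed orbit and on the classical continuity method.
It needs no K-stability, no list of roots and no evaluation of a volume integral.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Pasquier's two-orbits varieties}
Pasquier \cite{Pas09} determined the Fano manifolds $X$ of Picard number one with the following property.

\begin{condition}\label{cond}
The group $G \coloneqq \Aut^0(X)$ has exactly two orbits on $X$, an open one $X^0$ and a closed one $Z$.
Moreover, $G$ is transitive on the exceptional divisor $E$ of the blow-up $\varphi \colon \tX \to X$ along $Z$.
\end{condition}

All but two members of his list are horospherical and have a non-reductive automorphism group, so Matsushima's theorem \cite{Mat57} rules out K\"ahler-Einstein metrics on them.
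For the other two, $\PF$ and $\PG$, the group $G$ is semisimple of the indicated type.
This note gives a simpler proof of the following result.

\begin{theorem}[Kanemitsu \cite{Kan21b}, Delcroix {\cite[Theorem~4.1]{Del20b}}]\label{thm:KE}
Both $\PF$ and $\PG$ admit K\"ahler-Einstein metrics.
\end{theorem}

\begin{remark}
The two earlier proofs have the same shape.
The Yau-Tian-Donaldson correspondence \cite{CDS15,Tia15} and a criterion for K-polystability (that of \cite{Zhu21} for Kanemitsu, that of \cite{Del20a} for Delcroix) reduce the theorem to the sign of one integral.
The integrand is then assembled root by root and integrated.
For $\PF$, Kanemitsu tabulates $22$ roots, integrates a polynomial of degree $16$, and finds $2^{73}\cdot 19\cdot 23\cdot 199\cdot 1049$.

We simplify the two steps independently.
The sign follows from the inequality between the arithmetic and harmonic means, once the adjunction formula has given the degree of the normal bundle of $Z$ (Proposition~\ref{prop:key}).
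For a reader who accepts the general theorems used in \cite{Kan21b}, this is already the whole proof; see Subsection~\ref{subsect:K}.
But those theorems can be dropped as well, because the sign gives the a priori estimate of the continuity method directly.
\end{remark}

\begin{remark}
The reduction to the polynomial $f$ of Notation~\ref{not} is taken from \cite{Kan21b}, which follows Fujita \cite{Fuj15}.
Fujita \cite{Fuj19} also bounded barycenters of this kind by concavity.
Our analytic step uses two old ideas: an invariant continuity path can only degenerate along an invariant subvariety \cite{Nad90}, and a barycenter condition prevents mass from escaping \cite{WZ04}.
Existence proofs without K-stability are known for certain manifolds of cohomogeneity one \cite{PS01} and for horosymmetric varieties \cite{BD19,DH21}.
The criterion of \cite{DH21} covers $\PF$ and $\PG$, but it relies on a global reduction of the equation by means of root data, and it leaves the same integral to be estimated.
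What is new here, to our knowledge, is the estimate by the normal bundle, and an analytic argument that needs only the leading behaviour of the equation near $Z$.
\end{remark}

\subsection{Organization of the paper}
Section~\ref{sect:prelim} states the one analytic theorem that we quote and outlines the argument.
Section~\ref{sect:Pas} lists the basic data of the two varieties and proves the key inequality.
Theorem~\ref{thm:KE} is proved in Section~\ref{sect:proof}, for both varieties at once.
Section~\ref{sect:remark} contains comments that the proof does not use.

\begin{convention}
All varieties are defined over $\bC$.
We normalize $d^c$ so that $dd^c = \frac{\sqrt{-1}}{2\pi}\partial\bar\partial$.
Divisors, forms and functions on $X$ keep their names after pull-back to $\tX$.
\end{convention}

\section{Preliminaries: the continuity method}\label{sect:prelim}

\subsection{Aubin's path}
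Let $X$ be a Fano $n$-fold and $K \subset \Aut(X)$ a compact subgroup.
Put $L \coloneqq -K_X$ and $V \coloneqq L^n$.
Fix a $K$-invariant K\"ahler form $\omega \in c_1(L)$, and let $\Omega$ be the volume form with $-dd^c \log \Omega = \omega$ and $\int_X \Omega = V$.
An \emph{invariant potential} is a smooth $K$-invariant function $u$ on $X$ with $\omega_u \coloneqq \omega + dd^c u > 0$.
Consider the equations
\begin{equation}\label{eq:MA}
\omega_u^n = e^{-\tau u}\,\Omega \qquad (0 < \tau \leq 1).
\end{equation}
A solution for $\tau = 1$ is a K\"ahler-Einstein metric.

\begin{theorem}[{\cite{Yau78,Aub84}, \cite[Section~2]{Tia87}, \cite{Siu88}}]\label{thm:continuity}
Suppose that there is a constant $C$ such that $\tau \sup_X u \leq C$ for every $\tau \in (0,1]$ and every invariant potential $u$ solving \eqref{eq:MA}.
Then $X$ admits a K\"ahler-Einstein metric.
\end{theorem}

This is the standard form of the method.
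The path starts by Yau's theorem and is open for $\tau<1$.
Away from $\tau=0$, the Harnack inequality of Siu and Tian turns an upper bound for $u$ into a $C^0$-bound, and Yau's estimates then show that the path is closed.

\subsection{Outline of the proof}
Let $X$ be $\PF$ or $\PG$, and let $r$ be the codimension of $Z$.
We first show that the barycenter $S$ of the density $E\cdot(L-xE)^{n-1}$ is less than $r$.
Near $Z$, equation \eqref{eq:MA} involves one real variable, and $S<r$ implies that the measures $\omega_u^n$ cannot concentrate on $Z$.
Thus a fixed compact subset of $X^0$ carries half of their mass.
On that subset $u$ is comparable with $\sup_X u$ by convexity, and the required bound follows.

\section{Geometry of Pasquier's two-orbits varieties}\label{sect:Pas}

From now on $X$ is $\PF$ or $\PG$, and $K$ is a maximal compact subgroup of $G$.
Since $E$ is a projective $G$-orbit, $K$ is transitive on $E$.
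Let $H$ be the ample generator of $\Pic(X)$, and put $m \coloneqq \dim Z = n-r$.
We use the following published description.

\begin{proposition}[{\cite{Pas09}, \cite[Section~2]{Kan21a}}]\label{prop:data}
There are a morphism $\pi \colon \tX \to Y$ onto a variety with $\dim Y < n-1$ and an ample divisor $H_Y$ on $Y$ such that $L - \epsilon E \sim \epsilon\,\pi^*H_Y$.
The number $\epsilon$ and the other data are as follows.
\begin{enumerate}
\item For $\PF$ we have $(n,r,\epsilon) = (23,3,8)$ and $L = 8H$.
The closed orbit is $Z = F_4/P_3$, and $-K_Z = 7H|_Z$.
\item For $\PG$ we have $(n,r,\epsilon) = (8,2,3)$ and $L = 6H$.
The closed orbit is the product $Z = \bP^1 \times Q^5$ of a line and a quadric, and $H|_Z = H_1 + H_2$ is the sum of their hyperplane classes.
\end{enumerate}
\end{proposition}

\subsection{The normal bundle of the closed orbit}
Let $N$ be the normal bundle of $Z$, so that $c_1(N) = L|_Z + K_Z$, and consider its normalized slope
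\[
\mu \coloneqq \frac{c_1(N)\cdot (L|_Z)^{m-1}}{r\,(L|_Z)^m}.
\]
For $\PF$ we have $c_1(N) = H|_Z$, and so $\mu = 1/24$.
For $\PG$ we have $c_1(N) = 4H_1+H_2$, and so
\[
\mu = \frac{1}{2\cdot 6}\cdot\frac{(4H_1+H_2)(H_1+H_2)^5}{(H_1+H_2)^6} = \frac{1}{12}\cdot\frac{4+5}{6} = \frac18.
\]
In both cases
\begin{equation}\label{eq:slope}
\frac{1}{n+1} \leq \mu < \frac{1}{\epsilon}.
\end{equation}
We will not need to distinguish the two varieties again.

\subsection{The key inequality}

\begin{notation}\label{not}
The class $L-xE$ is ample for small $x>0$ and nef for $x=\epsilon$, hence ample for $0<x<\epsilon$.
Put
\[
f(x) \coloneqq E\cdot(L-xE)^{n-1}, \qquad F(x) \coloneqq n\int_0^x f(y)\,dy = V - (L-xE)^n.
\]
Then $f>0$ on $(0,\epsilon)$.
As $\dim Y<n-1$, we have $f(\epsilon) = 0$ and $F(\epsilon) = V$.
Thus $F \colon [0,\epsilon] \to [0,V]$ is an increasing homeomorphism.
Put
\[
S \coloneqq \frac{\int_0^\epsilon x f(x)\,dx}{\int_0^\epsilon f(x)\,dx} = \frac1V \int_0^V F^{-1}(y)\,dy.
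\]
Finally, fix a $K$-invariant K\"ahler form $\widetilde\omega$ on $\tX$ in the ample class $L-E$, and put $\eta \coloneqq \omega - \widetilde\omega \in c_1(\cO(E))$.
\end{notation}

\begin{proposition}\label{prop:key}
We have $S < \dfrac{r}{(n+1)\mu}$. In particular, $S<r$.
\end{proposition}

\begin{proof}
The eigenvalues $\lambda_j \in \bR$ of $\eta|_E$ with respect to $\widetilde\omega|_E$ are constant, because $K$ is transitive on $E$.
Hence
\[
f(x) = \int_E \bigl(\widetilde\omega+(1-x)\eta\bigr)^{n-1} = f(1)\prod_{j=1}^{n-1}\bigl(1+(1-x)\lambda_j\bigr)
\]
has only real roots.
Next, $\zeta \coloneqq -E|_E$ is the tautological class of the $\bP^{r-1}$-bundle $E \to Z$.
The push-forward of $\zeta^k$ is $0$ for $k<r-1$, is $1$ for $k=r-1$, and is $-c_1(N)$ for $k=r$.
Expanding $f(x) = (L|_E+x\zeta)^{n-1}$, we get
\[
f(x) = c\,x^{r-1}\bigl(1 - m\mu x + O(x^2)\bigr), \qquad c \coloneqq \binom{n-1}{r-1}(L|_Z)^m>0.
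\]
Since $\deg f \leq n-1$, these two facts give
\[
f(x) = c\,x^{r-1}\prod_{i=1}^m (1-a_ix)
\]
with real numbers $a_i$, possibly zero, whose mean is $\mu$.
All the factors are positive on $(0,\epsilon)$.
One of the $a_i$ is $1/\epsilon$, so by \eqref{eq:slope} they are not all equal.
The inequality between the arithmetic and harmonic means now shows that, on $(0,\epsilon)$,
\[
\frac{xf'(x)}{f(x)} = n-1-\sum_{i=1}^m \frac{1}{1-a_ix} < n-1-\frac{m}{1-\mu x}.
\]
Multiplying by $(1-\mu x)f(x)>0$ and adding $(1-2\mu x)f(x)$ to both sides, we obtain
\[
\frac{d}{dx}\bigl(x(1-\mu x)f(x)\bigr) < \bigl(r-(n+1)\mu x\bigr)f(x).
\]
The left side has integral zero over $[0,\epsilon]$.
Hence $r-(n+1)\mu S>0$, and \eqref{eq:slope} gives $S<r$.
\end{proof}

\section{Proof of Theorem~\ref{thm:KE}}\label{sect:proof}

In this section, constants $C$ do not depend on $u$ or $\tau$.
The same holds for the range $t\ll0$ and for the symbol $o(1)$, which stands for a function of $t$ tending to $0$ as $t \to -\infty$.

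\subsection{Invariant potentials on the open orbit}

\begin{lemma}\label{lem:open}
For each compact set $B \subset X^0$ there is a constant $C$ such that $\inf_B u \geq \sup_X u - C$ for all invariant potentials $u$.
\end{lemma}

\begin{proof}
We may assume that $B$ has interior points and that $\sup_X u = 0$.
Green's formula gives $\int_X u\,\omega^n \geq -C$, so $u(q) \geq -C$ for some $q \in B$.

Let $p \in B$.
As $B$ is a compact subset of one orbit, $p$ is moved to $q$ by an element of a fixed compact subset of $G$.
By the polar decomposition, $q = k\exp(\sqrt{-1}\,\xi)\,p$ with $k \in K$ and with $\xi$ in a fixed bounded subset of $\Lie K$.
Consider the holomorphic map $\gamma \colon \bC \to X$ given by $\gamma(z) = \exp(z\xi)\,p$.
By invariance, $u(\gamma(z)) = \psi(\operatorname{Im} z)$ for a function $\psi \leq 0$.
The derivative of $\gamma$ is a value of the vector field $\xi$, so it is uniformly bounded.
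Therefore $\gamma^*\omega_u \geq 0$ gives $\psi'' \geq -C$, and
\[
u(p) = \psi(0) \geq 2\psi(1)-\psi(2)-C \geq 2u(q)-C. \qedhere
\]
\end{proof}

\subsection{Invariant potentials near the closed orbit}
Give $\cO(E)$ a $K$-invariant Hermitian metric with curvature $\eta$.
Let $s$ be the canonical section, and put $\rho \coloneqq \log|s|^2$.
Then $dd^c\rho = [E]-\eta$.
Write
\[
U_t \coloneqq \{\rho<t\} \supset E, \qquad \Sigma_t \coloneqq \{\rho=t\}.
\]

\begin{lemma}\label{lem:tube}
For $t \ll 0$, the set $\Sigma_t$ is a regular level set and a single $K$-orbit.
Moreover, $\frac{d}{dt}\int_{U_t}\Omega = w(t)e^{rt}$, where $w$ has a finite positive limit at $-\infty$.
\end{lemma}

\begin{proof}
The stabilizer in $K$ of a point of $E$ acts on the normal line by a unitary character.
If its image were finite, a power of $\cO(E)|_E$ would have a nowhere vanishing $K$-invariant smooth section.
This is impossible, since $\cO(E)$ has degree $-1$ on a line in a fiber of $E \to Z$.
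Hence $K$ is transitive on the unit normal bundle of $E$, and the orbits in an invariant tubular neighborhood are the tubes of constant radius.
Near $E$, the function $|s|$ has positive radial derivative.
This proves the first assertion.

Since $K_{\tX} = K_X+(r-1)E$, the form $\Omega$ is $|s|^{2(r-1)}$ times a smooth positive volume form on $\tX$.
Polar coordinates in the normal discs give the second assertion.
\end{proof}

After rescaling the metric on $\cO(E)$ by a constant, we have $w = 1+o(1)$.
By Lemma~\ref{lem:tube}, an invariant potential has the form $u = g(\rho)$ for $\rho \ll 0$, with $g$ smooth and bounded.
Put
\[
M(t) \coloneqq \int_{U_t}\omega_u^n \in [0,V].
\]
The next lemma says that a steep potential has large mass near $Z$.

\begin{lemma}\label{lem:mass}
Every invariant potential satisfies $g'(t) \leq F^{-1}(M(t))+o(1)$.
\end{lemma}

\begin{proof}
We may assume that $g'(t)>0$.
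The restrictions of $d^cu$ and $\omega_u$ to $\Sigma_t$ are those of $g'(t)\,d^c\rho$ and $\omega-g'(t)\eta$.
Taking convex combinations of $\omega$ and $\omega_u$, we see that
\begin{equation}\label{eq:positive}
\omega-x\eta>0 \text{ on the complex tangent spaces of $\Sigma_t$, for } 0 \leq x \leq g'(t).
\end{equation}

Fix $x>\epsilon$.
Then $L-xE$ is negative on a curve in $E$ contracted by $\pi$, so $\omega-x\eta$ is negative on some tangent line of $E$.
The complex tangent spaces $\ker\partial\rho$ of $\Sigma_t$ tend to the tangent spaces of $E$ as $t \to -\infty$.
Hence \eqref{eq:positive} forces $g'(t)<x$ for $t \ll 0$.
As $x>\epsilon$ was arbitrary,
\begin{equation}\label{eq:b}
g'(t) \leq b+o(1), \qquad \text{where } b \coloneqq \min\{g'(t),\epsilon\}.
\end{equation}

Next, $\omega_u^n-\omega^n = n\int_0^1 d\bigl(d^cu\wedge\omega_{\lambda u}^{n-1}\bigr)\,d\lambda$.
Stokes' theorem and the substitution $x = \lambda g'(t)$ give
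\[
M(t)-\int_{U_t}\omega^n = n\int_0^{g'(t)} f_t(x)\,dx, \qquad f_t(x) \coloneqq \int_{\Sigma_t} d^c\rho\wedge(\omega-x\eta)^{n-1}.
\]
By \eqref{eq:positive}, $f_t>0$ on $[0,g'(t)]$.
Since $dd^c\rho = [E]-\eta$, we also have
\[
f_t(x) = f(x)-\int_{U_t}\eta\wedge(\omega-x\eta)^{n-1},
\]
so $f_t \to f$ uniformly on $[0,\epsilon]$.
Therefore
\[
M(t) \geq n\int_0^b f_t(x)\,dx \geq F(b)-o(1).
\]
As $F^{-1}$ is increasing and uniformly continuous, $b \leq F^{-1}(M(t))+o(1)$.
Now apply \eqref{eq:b}.
\end{proof}

\subsection{The a priori estimate}

\begin{proof}[Proof of Theorem~\ref{thm:KE}]
Let $u$ be an invariant potential solving \eqref{eq:MA}.
For $t \ll 0$, the equation and Lemma~\ref{lem:tube} give
\[
M' = wv, \qquad \text{where } v(t) \coloneqq e^{rt-\tau g(t)}.
\]
We use Lemma~\ref{lem:mass}, together with $0<\tau \leq 1$, $0 \leq F^{-1} \leq \epsilon$ and $w = 1+o(1)$, to get
\[
v' = (r-\tau g')\frac{M'}{w} \geq \bigl(r-F^{-1}(M)-o(1)\bigr)M'.
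\]
Both $v$ and $M$ tend to $0$ at $-\infty$.
The mean of the increasing function $F^{-1}$ over $[0,M]$ is at most its mean $S$ over $[0,V]$.
Integration therefore yields
\[
v \geq \bigl(r-S-o(1)\bigr)M.
\]
By Proposition~\ref{prop:key}, $\delta \coloneqq (r-S)/2$ is positive.
So there is $t_0$, independent of $u$ and $\tau$, such that $M' \geq \delta M$ for $t \leq t_0$.
Since $M(t_0) \leq V$, it follows that $M(t_1) \leq V/2$ for $t_1 \coloneqq t_0-\delta^{-1}\log 2$.

Apply Lemma~\ref{lem:open} to the compact set $B \coloneqq \{\rho \geq t_1\} \subset X^0$.
We obtain
\[
\frac V2 \leq \int_B \omega_u^n = \int_B e^{-\tau u}\,\Omega \leq V e^{C-\tau\sup_X u}.
\]
Thus $\tau\sup_X u \leq C+\log 2$, and Theorem~\ref{thm:continuity} provides a K\"ahler-Einstein metric on $X$.
\end{proof}

\section{Remarks}\label{sect:remark}

\subsection{Remark on K-stability}\label{subsect:K}
Section~\ref{sect:Pas} alone proves that $X$ is K-polystable, which is the form in which Kanemitsu establishes the theorem.
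By \cite[Corollary~4.14]{Zhu21}, a Fano manifold with an action of a reductive group is K-polystable if every invariant prime divisor $D$ over it has log discrepancy greater than $\frac1V\int_0^\infty \vol(L-xD)\,dx$.
In our case the center of $D$ on $\tX$ is a proper invariant closed subset, so $D = E$.
The log discrepancy of $E$ is $r$, and
\[
\frac1V\int_0^\infty \vol(L-xE)\,dx = \frac1V\int_0^\epsilon \bigl(V-F(x)\bigr)\,dx = S<r.
\]
Together with \cite{CDS15,Tia15}, these lines can replace Section~\ref{sect:proof}.

\subsection{Remark on the slope}
The threshold $1/(n+1)$ in \eqref{eq:slope} is the value of $\mu$ for a linear subspace of $\bP^n$.
There all the $a_i$ are equal and $S=r$.
Proposition~\ref{prop:key} is thus a comparison with projective space.

The polynomials computed in \cite{Kan21b} give an independent check of our two slopes.
For $\PF$, the nonzero $a_i$ are $\frac18$ (seven times) and $-\frac18$, $\frac1{16}$, $\frac1{24}$ (twice each), with sum $\frac{20}{24} = m\mu$.
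For $\PG$, they are $\frac13$, $\frac13$, $\frac16$, $-\frac16$, $\frac1{12}$, with sum $\frac68 = m\mu$.

\end{document}
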